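\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\let\eps=\varepsilon

\title{Finitely forcible word limits and extremal problems for words}
\author{Claude}
\date{Autonomous unpublished manuscript}

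\begin{document}

\begin{abstract}
A word limit is a measurable function $f:[0,1]\to[0,1]$. It is finitely forcible if finitely many of its subsequence densities determine it. H\`an, Kiwi and Pavez-Sign\'e raised the question of which word limits have this property, and proved that piecewise polynomials do. We answer the question for all piecewise analytic functions. Such a function is finitely forcible if and only if the subsequence counts of its prefixes satisfy a non-trivial linear relation, and in that case forcing holds with a polynomial error bound. For example, $e^{-x}$ is finitely forcible and $1/(1+e^{-x})$ is not. The condition is necessary for every word limit, and so finitely forcible word limits, unlike graphons, are not universal.

We also show that the analogue for words of Lov\'asz's conjecture on finitely forcible optima is false. There is a linear combination of subsequence densities whose minimizers form an explicit Cantor set, no member of which is finitely forcible.
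\end{abstract}
\maketitle

\section{Introduction}

A few local statistics can dictate the global shape of a large discrete structure. The model case is the theorem of Chung, Graham and Wilson~\cite{CGW}, by which the right densities of edges and four-cycles make a graph quasi-random. A limit object that is determined by finitely many densities is called \emph{finitely forcible}. This notion was developed for graphons by Lov\'asz and S\'os~\cite{LSos} and by Lov\'asz and Szegedy~\cite{LSz}. Finitely forcible limits are precisely the unique solutions of extremal problems, and two questions have guided their study. Which limits are finitely forcible? Does every extremal problem have a finitely forcible optimum?

For graphons the first question seems out of reach, since Cooper, Kr\'al' and Martins~\cite{CKM} showed that every graphon occurs inside a finitely forcible one. A positive answer to the second was conjectured by Lov\'asz (see~\cite[Conjecture~7]{LSz}) and refuted by Grzesik, Kr\'al' and L.~M.~Lov\'asz~\cite{GKL}. For permutons, examples on both sides were found in~\cite{GGKK}, and a characterization is listed as an open problem in the survey~\cite{BFW}.

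\medskip
H\`an, Kiwi and Pavez-Sign\'e~\cite{HKP} built the corresponding limit theory for words. They took up the first question and proved that piecewise polynomial limits are finitely forcible. Extremal problems for words soon lead outside this class, as the optimizers computed by Kenyon~\cite{Ken} show.

In this paper we give a condition that is necessary for the finite forcibility of any word limit, and we prove that it is sufficient for piecewise analytic ones. We then answer the second question for words in the negative.

\section{Main contributions}

All words are over the alphabet $\{0,1\}$. As in~\cite{HKP}, let $\cW$ be the set of measurable functions $f:[0,1]\to[0,1]$, up to equality almost everywhere. Put $f^1=f$, $f^0=1-f$ and $F(x)=\int_0^xf$. For a word $\bu$ of length $|\bu|=\ell$ define the \emph{prefix count}
\[
S^f_{\bu}(x)=\int_{0<x_1<\dots<x_\ell<x}\ \prod_{i=1}^{\ell}f^{u_i}(x_i)\diff x_1\dots\diff x_\ell ,
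\]
which is $1$ for the empty word. The density of $\bu$ in $f$ is $t(\bu,f)=\ell!\,S^f_{\bu}(1)$. We write $f\equiv_kg$ if $t(\bu,f)=t(\bu,g)$ whenever $|\bu|\le k$. Thus $f$ is finitely forcible if, for some $k$, the relation $f\equiv_kg$ implies $f=g$.

The interval-metric is $d_\Box(f,g)=\sup_I|\int_I(f-g)|$, where $I$ ranges over intervals. We use from~\cite{HKP} that $(\cW,d_\Box)$ is compact and that convergence in $d_\Box$ is equivalent to convergence of all densities.

\subsection{A characterization of finite forcibility}
Call $f\in\cW$ \emph{dependent} if the functions $S^f_{\bu}$, where $\bu$ ranges over all words, are linearly dependent on $[0,1]$.

A function on $[0,1]$ is \emph{piecewise analytic} if there are a finite set $B\supseteq\{0,1\}$ and an integer $p\ge1$ with the following properties. The function is real-analytic outside $B$, and on each side of each $b\in B$ it is given near $b$ by a convergent power series in $|x-b|^{1/p}$. Jumps and algebraic singularities are therefore allowed.

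\begin{theorem}\label{thm:main}
For a piecewise analytic $f\in\cW$ the following are equivalent.
\begin{itemize}
\item (Forcing) $f$ is finitely forcible.
\item (Dependence) $f$ is dependent.
\item (Stability) There are $k$, $C$ and $\theta>0$ such that every $g\in\cW$ satisfies
\[
d_\Box(f,g)\le C\max_{|\bu|\le k}|t(\bu,f)-t(\bu,g)|^{\theta}.
\]
\end{itemize}
\end{theorem}

No regularity is assumed of the competitor $g$. For constant $f$, Stability with $k=3$ and $\theta=1/3$ is the quasi-randomness theorem of~\cite{HKP}. Theorem~\ref{thm:main} identifies all piecewise analytic limits for which a statement of that kind holds. Dependence can be checked one piece at a time, which gives many examples.

\begin{corollary}\label{cor:examples}
Let $f\in\cW$ be piecewise analytic. Suppose that on each piece one of the following holds:
\begin{enumerate}[(i)]
\item $f$ satisfies a non-trivial homogeneous linear differential equation with polynomial coefficients;
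\item $F^{(n)}=Q(x,F)$ for some $n\ge1$ and some polynomial $Q$.
\end{enumerate}
Then $f$ is finitely forcible. On the other hand, $1/(1+e^{-x})$ is not finitely forcible.
\end{corollary}

Case~(i) contains the piecewise polynomials of~\cite{HKP}, and also algebraic functions, exponentials, sines and Bessel functions.

\subsection{Arbitrary word limits}
One direction of Theorem~\ref{thm:main} needs no assumption on $f$. By the \emph{restriction} of $f$ to $[a,b]$ we mean the word limit $x\mapsto f(a+(b-a)x)$.

\begin{theorem}\label{thm:structure}\mbox{}
\begin{enumerate}[(i)]
\item Every finitely forcible $f\in\cW$ is dependent.
\item If $f$ is dependent, then every interval contains a subinterval on which $f$ is analytic, satisfies an algebraic differential equation, and has a finitely forcible restriction.
\item For every $f\in\cW$ and $k\ge1$ there is a dependent $g\in\cW$ with $g\equiv_kf$.
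\end{enumerate}
\end{theorem}

In particular, a nowhere analytic word limit is never the restriction of a finitely forcible one. The universality theorem of~\cite{CKM} thus has no analogue for words. The assertions about analyticity in Theorem~\ref{thm:structure} also follow from a theorem of Sussmann~\cite{Sus} on analytic control systems.

\subsection{An extremal problem with no finitely forcible optimum}
By Theorem~\ref{thm:structure}, every feasible finite system of density constraints has a solution that is locally finitely forcible on a dense open set. Our last result shows that the word ``locally'' cannot be removed.

For $N\ge14$ let $c_N=1/(N^2-169)$. Define $h_N$ on $[c_N-c_N^2,c_N+c_N^2]$ by
\[
h_N(c_N-c_N^2\cos\vartheta)=\sin N\vartheta\qquad(0\le\vartheta\le\pi),
\]
and let $h_N$ vanish elsewhere. These intervals lie in $(0,1)$. They are disjoint, because $c_N<3c_{N+1}$ and hence $c_N-c_{N+1}=(2N+1)c_Nc_{N+1}>c_N^2+c_{N+1}^2$. For a sequence $\ba=(a_N)_{N\ge14}$ in $[-1,1]$ put
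\[
f_{\ba}=\frac12+\frac12\sum_{N\ge14}a_Nh_N\in\cW .
\]

\begin{theorem}\label{thm:optimum}
There are an integer $\ell$ and reals $\lambda_{\bu}$ such that the minimizers over $\cW$ of
\[
\sum_{\bu\in\{0,1\}^\ell}\lambda_{\bu}\,t(\bu,f)
\]
are exactly the functions $f_{\ba}$ with $a_N\in\{-1,1\}$ for all $N$. If two such sequences $\ba$ and $\ba'$ agree for $N\le k$, then $f_{\ba}\equiv_kf_{\ba'}$. In particular, no minimizer is finitely forcible.
\end{theorem}

\subsection{Related work and methods}
The prefix counts are Chen's iterated integrals~\cite{Chen} of the path $(x-F,F)$. Paths whose iterated integrals satisfy algebraic relations have been studied by Prei\ss~\cite{Pre} and, as abnormal curves in nilpotent groups, in~\cite{Hak,LLMV}. In particular, it is known that many differential equations give rise to such relations. Our proof that dependence is necessary is the usual first variation argument from control theory.

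The main work lies in the converse. A relation is a nonlinear integral equation for $F$. It degenerates at finitely many points, and its solutions need not be unique there. We show that, to every order, nearby solutions lie in a finite-dimensional space. The moments of $F$ then rule them out.

Theorem~\ref{thm:optimum} rests on a cancellation discovered in quantum control by Uhrig~\cite{Uhr} and proved in general by Yang and Liu~\cite{YL}. Our contribution there is a finite system of constraints that forces infinitely many such cancellations at once.

\subsection{Organization}
Section~\ref{sec:algebra} collects the algebra of prefix counts and derives Corollary~\ref{cor:examples} from Theorem~\ref{thm:main}. Section~\ref{sec:necessity} treats Theorem~\ref{thm:structure}, and Section~\ref{sec:sufficiency} completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:optimum} is proved in Section~\ref{sec:optimum}. Some open problems appear in Section~\ref{sec:final}.

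\section{The algebra of prefix counts}\label{sec:algebra}

Let $\cA$ be the real vector space whose basis is the set of all words. For $P=\sum\lambda_{\bu}\bu\in\cA$ write $P^f=\sum\lambda_{\bu}S^f_{\bu}$. The \emph{degree} of $P$ is the greatest length of a word occurring in it. The functions $P^f$ are bounded and Lipschitz, uniformly in $f$. We call $P$ a \emph{relation of $f$ on $U$} if $P\ne0$ and $P^f$ vanishes on $U$. The following is classical; see~\cite{Chen} and~\cite[Chapters~3 and~6]{Reu}.

\begin{fact}\label{fact:chen}\mbox{}
\begin{enumerate}[(i)]
\item The shuffle product makes $\cA$ a commutative algebra without zero divisors, and $(PQ)^f=P^fQ^f$.
\item Let $S^f_{\bw}(a,x)$ be defined like $S^f_{\bw}(x)$, but with lower limit $a$. For $0\le a\le x$ we have
\[
S^f_{\bu}(x)=\sum_{\bu=\bv\bw}S^f_{\bv}(a)\,S^f_{\bw}(a,x).
\]
\end{enumerate}
\end{fact}

The linear substitution in~(ii) is unitriangular. Hence $f$ has a relation on $[a,b]$ if and only if its restriction to $[a,b]$ is dependent. By~(i), the product of relations on finitely many intervals is a relation on their union.

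For a letter $a$, let $J_a$ be the linear map of $\cA$ that appends $a$ to each word. Let $\partial_a$ be the linear map that deletes a final $a$ and sends all other words to zero. With $J=J_0+J_1$ and $\delta=\partial_1-\partial_0$ we have
\begin{equation}\label{eq:calculus}
(J_aP)^f(x)=\int_0^xP^ff^a,\qquad (JP)^f(x)=\int_0^xP^f,\qquad (P^f)'=(\partial_0P)^f+f\,(\delta P)^f\quad\text{a.e.}
\end{equation}
So any expression built from $x$, $F$ and constants by sums, products and integration from $0$ equals $P^f$ for some $P$ that does not depend on $f$. Its value at $1$ is a linear combination of densities. Multiplying its terms by powers of $x$, we may take all the words involved to have the same length.

\begin{lemma}\label{lem:nondegenerate}
If $f$ has a relation on a non-empty open set $U$, then it has a relation $P$ on $U$ such that $(\delta P)^f$ is not identically zero on $U$.
\end{lemma}
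\begin{proof}
Let $P$ be a relation on $U$ of least degree. This degree is positive, so $\partial_0P$ and $\partial_1P$ are not both zero. If $(\delta P)^f$ vanished on $U$, then by~\eqref{eq:calculus} so would $(\partial_0P)^f$ and $(\partial_1P)^f$. This would give a relation of smaller degree.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:examples})]
By Theorem~\ref{thm:main}, for the first assertion it suffices to find a relation on each piece. Suppose that $\sum_{j\le n}q_jf^{(j)}=0$ on a piece, where the $q_j$ are polynomials and $q_n\ne0$. Multiply by $(x-s)^n/n!$ and integrate by parts in $s$, from a fixed point of the piece to $x$. We find that $\int_0^x\kappa(x,s)f(s)\diff s$ agrees on the piece with a polynomial $q(x)$, where
\[
\kappa(x,s)=\sum_{j\le n}(-\partial_s)^j\big(q_j(s)(x-s)^n/n!\big).
\]
There is a $P\in\cA$ with $P^g(x)=\int_0^x\kappa(x,s)g(s)\diff s-q(x)$ for all $g$. Since $\kappa(x,x)=q_n(x)$, this expression depends on $g$. So $P\ne0$.

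In case~(ii), $F$ differs on the piece from the $n$-fold integral of $Q(x,F)$ by a polynomial. As $\delta J=0$, the corresponding $P$ has $\delta P=1$, and so again $P\ne0$.

Finally let $f(x)=1/(1+e^{-x})$ and $z=-e^x$. Then $f^0\diff x$ and $f^1\diff x$ span the same space as $\diff z/z$ and $\diff z/(1-z)$. Up to a unitriangular change of base point, the iterated integrals of the last two forms are the multiple polylogarithms. These are linearly independent~\cite{MPH}, so $f$ is not dependent.
\end{proof}

\section{Finitely forcible limits are dependent}\label{sec:necessity}

We show that a word limit without relations can be perturbed so as to change only long densities. Theorem~\ref{thm:structure} then follows quickly.

\begin{lemma}\label{lem:perturb}
If $f\in\cW$ is not dependent, then for every $k\ge1$ there is a $g\equiv_kf$ with $t(0^k1,g)>t(0^k1,f)$.
\end{lemma}
\begin{proof}
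Consider the real polynomials in non-commuting variables $e_0,e_1$, modulo terms of degree greater than $k+1$. Let $\fg$ be the Lie algebra generated by $e_0$ and $e_1$, and let $\GG=\exp\fg$. For bounded measurable $\varphi=(\varphi^0,\varphi^1)$ let $Z_\varphi:[0,1]\to\GG$ solve
\[
Z_\varphi'=Z_\varphi\,(\varphi^0e_0+\varphi^1e_1),\qquad Z_\varphi(0)=1.
\]
The coefficients of $Z_\varphi$ are the iterated integrals of $\varphi$. For $\varphi=(f^0,f^1)$ we write simply $Z$, and its coefficients are the $S^f_{\bu}$.

Take $\varphi^a=(1+v_a)f^a$ with $v_0,v_1$ bounded. The derivative of $Z_\varphi(1)Z(1)^{-1}$ at $v=0$ is the linear map
\[
v\mapsto\sum_a\int_0^1v_af^a\,Ze_aZ^{-1}\diff x\in\fg .
\]
We claim that it is onto. If not, there is a non-zero linear form $\lambda$ on $\fg$ such that the functions $\psi_a(X)=\lambda(Xe_aX^{-1})$ on $\GG$ satisfy
\begin{equation}\label{eq:annihilate}
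f^a(x)\,\psi_a(Z(x))=0\quad\text{a.e., for }a=0,1.
\end{equation}
Each $\psi_a$ is a polynomial in the coefficients of $X$. Replacing products by shuffles gives $Q_a\in\cA$ with $Q_a^f=\psi_a(Z)$. The shuffle identity holds for the coefficients of the exponential of any Lie element~\cite[Chapter~3]{Reu}, so $Q_a=0$ implies $\psi_a=0$ on $\GG$.

If $Q_0$ and $Q_1$ are both non-zero, then $Q_0Q_1$ is a relation of $f$ on $[0,1]$, by~\eqref{eq:annihilate} and $f^0+f^1=1$. Otherwise, by symmetry, $\psi_0=0$. Then $\lambda$ vanishes on the ideal generated by $e_0$. This ideal contains $[\fg,\fg]$ and, together with $e_1$, spans $\fg$. Hence $\psi_1$ is the non-zero constant $\lambda(e_1)$, so $f=0$ and $S_1^f=0$. In both cases $f$ is dependent. This proves the claim.

By the inverse function theorem, applied on a finite-dimensional space of directions $v$, every element of $\GG$ near $Z(1)$ equals $Z_\varphi(1)$ for some $v$ with $|v_a|\le1/2$. The element $\xi=(\operatorname{ad}e_0)^ke_1$ is homogeneous of degree $k+1$, and its coefficient at $e_0^ke_1$ is $1$. For a small $s>0$ choose $v$ with
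\[
Z_\varphi(1)=Z(1)\exp(s\xi)=Z(1)+s\xi .
\]
Let $\tau(x)=\int_0^x(\varphi^0+\varphi^1)$. Then $1/2\le\tau'\le3/2$, and the terms of degree one show that $\tau(1)=1$. Define $g\in\cW$ by $g\circ\tau=\varphi^1/(\varphi^0+\varphi^1)$. By a change of variables, the numbers $S^g_{\bu}(1)$ are the coefficients of $Z_\varphi(1)$. So $g$ is as required.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:structure})]
Part~(i) is immediate from Lemma~\ref{lem:perturb}. For~(iii), maximize $t(0^k1,g)$ over the compact set of all $g\equiv_kf$. By the same lemma, a maximizer is dependent.

For~(ii), apply Lemma~\ref{lem:nondegenerate} inside the given interval. We obtain a subinterval and a relation $P$ on it such that $(\delta P)^f$ has no zero there. By~\eqref{eq:calculus}, almost everywhere on this subinterval
\[
f=-(\partial_0P)^f/(\delta P)^f .
\]
The right-hand side is a rational function of the vector $z=(S^f_{\bu})_{|\bu|\le\deg P}$. Hence $z$ solves an autonomous rational differential equation whose denominator does not vanish, and so $z$ and $f$ are analytic. All derivatives of $f$ are rational functions of the finitely many entries of $z$, so they are algebraically dependent. Finally, the restriction of $f$ to a smaller closed interval is analytic and dependent. It is finitely forcible by Theorem~\ref{thm:main}, whose proof uses only part~(i) of the present theorem.
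\end{proof}

\section{Dependent piecewise analytic limits are finitely forcible}\label{sec:sufficiency}

This section proves Theorem~\ref{thm:main}. Stability clearly implies Forcing, and Forcing implies Dependence by Theorem~\ref{thm:structure}(i). So fix a dependent piecewise analytic $f$, and suppose that Stability fails. We first choose suitable relations and a sequence of competitors. We then show that the competitors are extremely close to $f$ away from the breakpoints. The last step treats the breakpoints themselves.

\subsection{Relations and competitors}
The \emph{pieces} are the components of $[0,1]\setminus B$. Every function $P^f$ is piecewise analytic, with the same $B$ and $p$ as $f$.

Apply Lemma~\ref{lem:nondegenerate} to the union of all pieces. This gives a relation $P_1$ and a piece $I_1$ on which $(\delta P_1)^f$ is not identically zero. Remove $I_1$ and repeat with the remaining pieces. Each function $K_i=(\delta P_i)^f$ has finitely many zeros in $I_i$. Add these zeros to $B$, and use the same relation for all parts of a subdivided piece. After renumbering, we have pieces $I_1,\dots,I_r$, not necessarily ordered from left to right, such that
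\begin{equation}\label{eq:order}
P_i^f=0\text{ on }I_i\cup\dots\cup I_r,\qquad K_i\text{ has no zero in }I_i .
\end{equation}
Put $\omega(x)=\prod_{b\in B}(x-b)^2$, so that $0\le\omega\le1$.

Stability fails for $k=n$, $C=2n$ and $\theta=1/n$; let $g=g_n$ be a witness. We omit the index $n$ and write
\[
G(x)=\int_0^xg,\qquad D=G-F,\qquad \eps=\|D\|_\infty .
\]
Since $\eps\le d_\Box(f,g)\le2\eps$, we have $0<\eps\le1$ and $|t(\bu,f)-t(\bu,g)|\le(\eps/n)^n$ for $|\bu|\le n$. So all densities of $g$ converge to those of $f$, and therefore $\eps\to0$. Implicit constants below may depend on everything except $n$ and $x$. By~\eqref{eq:calculus},
\begin{equation}\label{eq:negligible}
\int_0^1(P^g-P^f)\diff x=O(\eps^j)\qquad\text{for every fixed $P\in\cA$ and $j\ge1$.}
\end{equation}
We will also use an elementary bound. If functions $\phi$ on a fixed interval are uniformly Lipschitz and $\int|\phi|^q=O(\eps^j)$, then
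\begin{equation}\label{eq:interpolate}
\|\phi\|_\infty=O(\eps^{j/(q+1)}).
\end{equation}

Next we expand the relations in powers of $D$. Let $z_g$ be the vector of all $S^g_{\bu}$ with $|\bu|\le\max_i\deg P_i$. By~\eqref{eq:calculus} we have $z_g'=(A+g\Lambda)z_g$ for constant matrices $A$ and $\Lambda$, with $\Lambda$ nilpotent. There are row vectors $\lambda_i$ with $P_i^g=\lambda_iz_g$ and $K_i=\lambda_i\Lambda z_f$. The vector $y_g=e^{-G\Lambda}z_g$ satisfies
\[
y_g'=\Gamma(G)\,y_g,\qquad\text{where }\Gamma(s)=e^{-s\Lambda}Ae^{s\Lambda}\text{ is a polynomial in }s.
\]
Put $w=y_g-y_f$. Since $w(0)=0$, Gr\"onwall's inequality gives $\|w\|_\infty=O(\eps)$. Substituting $G=F+D$ and $y_g=y_f+w$ yields
\begin{align}
w'&=\Gamma(F)\,w+D\,\Gamma'(F)\,y_f+\cdots,\label{eq:w}\\
P_i^g-P_i^f&=\lambda_ie^{F\Lambda}w+K_iD+\cdots.\label{eq:P}
\end{align}
The dots stand for finitely many monomials of degree at least two in $D$ and the entries of $w$. Their coefficients are bounded functions that do not depend on $n$.

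\subsection{Finite-dimensional approximation}
Call a measurable function $\phi$ on a set $U\subseteq[0,1]\setminus B$ \emph{tempered} if $\omega^M\phi$ is bounded for some $M$. For $j\ge1$ we define two classes of sequences $\phi=(\phi_n)$ of tempered functions on $U$.
\begin{itemize}
\item $\phi\in\cO_j$ if $\sup_U\omega^M|\phi|=O(\eps^j)$ for some $M$.
\item $\phi\in\cF_j$ if $\phi=\phi^\circ+\phi^*$, where $\phi^*\in\cO_j$ and all terms of $\phi^\circ$ lie in one finite-dimensional space of tempered functions.
\end{itemize}
For vectors these notions apply to each entry. The classes $\cF_j$ are vector spaces, they decrease with $j$, and they are closed under multiplication by a fixed tempered function. A sequence belongs to $\cF_j$ on a finite union of sets if it does so on each of them. Moreover,
\begin{equation}\label{eq:product}
\phi,\psi\in\cF_j\cap\cO_1\quad\Longrightarrow\quad\phi\psi\in\cF_{j+1}\cap\cO_1 .
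\end{equation}
Indeed, $\phi^\circ=\phi-\phi^*\in\cO_1$, and so $\phi\psi-\phi^\circ\psi^\circ=\phi^\circ\psi^*+\phi^*\psi\in\cO_{j+1}$.

The coefficient $K_i$ in~\eqref{eq:P} may vanish at the ends of $I_i$. We therefore need to solve linear systems with a singular endpoint, at the cost of a power of $\omega$.

\begin{lemma}\label{lem:inverse}
Let $E$ be a real square matrix function, analytic on $(0,\eta]$ and given near $0$ by a convergent series in $x^{1/p}$ with finitely many negative powers. There is a linear map $T$, defined on the measurable vector functions $\rho$ on $(0,\eta]$ for which some $x^M\rho$ is bounded, such that $(T\rho)'=E\,T\rho+\rho$. Moreover, for each $M\ge0$ there are $M'$ and $C$ with
\[
\|x^{M'}T\rho\|_\infty\le C\|x^M\rho\|_\infty .
\]
\end{lemma}
\begin{proof}
We use the Hukuhara--Turrittin theorem~\cite[Theorem~19.1]{Was} in the variable $x^{1/p}$. It provides a complex fundamental matrix of $w'=Ew$ on $(0,\eta]$ of the form $Y\operatorname{diag}(e^{q_1},\dots,e^{q_d})$. Here $Y$ and $Y^{-1}$ are bounded by a constant times a power of $1/x$, and each $q_l$ is a polynomial without constant term in a negative fractional power of $x$.

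Substituting $w=Yu$ reduces $w'=Ew+\rho$ to the scalar equations $u_l'=q_l'u_l+\sigma_l$, where $\sigma=Y^{-1}\rho$. Suppose first that $\operatorname{Re}q_l$ is zero or tends to $-\infty$ at $0$. Take
\[
u_l(x)=-\int_x^\eta e^{q_l(x)-q_l(s)}\sigma_l(s)\diff s .
\]
The exponential is bounded, because $\operatorname{Re}q_l$ is non-decreasing near $0$. Otherwise $\operatorname{Re}q_l\to+\infty$ at $0$, and we take
\[
u_l(x)=\int_0^x e^{q_l(x)-q_l(s)}\sigma_l(s)\diff s .
\]
For each $M$ the function $s^{-M}e^{-\operatorname{Re}q_l(s)}$ is now increasing near $0$. In both cases $|\sigma_l|\le x^{-M}$ implies $|u_l|\le C_Mx^{-M}$. Put $T\rho=\operatorname{Re}(Yu)$.
\end{proof}

\begin{lemma}\label{lem:piece}
Suppose that $P_i^g\in\cO_j$ on $I_i$ for every $j$. Then $D,w\in\cF_j$ on $I_i$ for every $j$.
\end{lemma}
\begin{proof}
It suffices to work on each half of $I_i$. We use induction on $j$, starting from $D,w\in\cO_1\subseteq\cF_1$. Suppose that $D,w\in\cF_j$. By~\eqref{eq:product}, the omitted terms of~\eqref{eq:w} and~\eqref{eq:P} lie in $\cF_{j+1}$. By~\eqref{eq:order}, $P_i^f=0$ and $1/K_i$ is tempered. So~\eqref{eq:P} gives
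\begin{equation}\label{eq:D}
D+K_i^{-1}\lambda_ie^{F\Lambda}w\in\cF_{j+1}.
\end{equation}
Inserting this into~\eqref{eq:w}, we obtain
\[
\rho:=w'-Ew\in\cF_{j+1},\qquad\text{where }E=\Gamma(F)-K_i^{-1}\,\Gamma'(F)y_f\,\lambda_ie^{F\Lambda}.
\]
After a translation or reflection, Lemma~\ref{lem:inverse} applies to $E$ on our half of $I_i$. The map $T$ is linear and preserves $\cO_{j+1}$, so $T\rho\in\cF_{j+1}$. The difference $w-T\rho$ is a tempered solution of $w'=Ew$, and such solutions form a finite-dimensional space. Hence $w\in\cF_{j+1}$, and then $D\in\cF_{j+1}$ by~\eqref{eq:D}.
\end{proof}

The relation $P_i$ need not hold on $I_1,\dots,I_{i-1}$. In the next proof we remove the contribution of those pieces by means of a polynomial weight.

\begin{proposition}\label{prop:small}
We have $D\in\cO_j$ on $[0,1]\setminus B$ for every $j$.
\end{proposition}
\begin{proof}
We first verify the hypothesis of Lemma~\ref{lem:piece} by induction on $i$. Let $U=I_1\cup\dots\cup I_{i-1}$, fix $j$, and put $\phi=(P_i^g)^2-(P_i^f)^2$. This is a polynomial in $D$ and $w$ with fixed bounded coefficients. So $\phi\in\cF_j$ on $U$, by Lemma~\ref{lem:piece} and~\eqref{eq:product}. For large $M$ there is therefore a finite-dimensional space $\cH\subseteq L^\infty(U)$ such that $\omega^M\phi$ is within $O(\eps^j)$ of $\cH$ on $U$.

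There is a polynomial $R$ such that $R\ge1/2$ on $[0,1]\setminus U$ and $\int_UR\psi=0$ for all $\psi\in\cH$. To see this, note that every linear form on $\cH$ is given by integration against a continuous function with compact support in $U$. Hence some continuous $R_0$, equal to $1$ outside $U$, is orthogonal to $\cH$. Every linear form on $\cH$ is also given by integration against a polynomial of bounded degree. We can thus approximate $R_0$ uniformly by a polynomial, and restore orthogonality by a small polynomial correction.

By~\eqref{eq:negligible} we have $\int_0^1R\,\omega^M\phi=O(\eps^j)$. The integral over $U$ is $O(\eps^j)$ by the choice of $R$. Outside $U$ we have $\phi=(P_i^g)^2\ge0$ almost everywhere, by~\eqref{eq:order}. Hence $\int_{I_i}\omega^M(P_i^g)^2=O(\eps^j)$, and~\eqref{eq:interpolate} gives $\omega^MP_i^g=O(\eps^{j/3})$ on $I_i$. As $j$ was arbitrary, the induction is complete.

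It follows that $D\in\cF_j$ on $[0,1]\setminus B$ for every $j$. So for large $M$ we can write $\omega^MD=\psi+O(\eps^j)$, where $\psi$ stays in a finite-dimensional subspace of $L^\infty([0,1])$. On this subspace the norm is bounded by a constant times the largest of finitely many moments $|\int x^l\psi|$. By~\eqref{eq:negligible} we have $\int x^l\omega^MD=O(\eps^j)$ for each $l$. Hence $\|\psi\|_\infty=O(\eps^j)$, as required.
\end{proof}

\subsection{The breakpoints}
It remains to exclude a deviation of size $\eps$ that is concentrated near a point of $B$. As in~\cite{HKP}, we use a polynomial that vanishes along the branches of $F$, although here it does so only approximately.

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
By Proposition~\ref{prop:small} there is an integer $M\ge1$ with $\omega^MD=O(\eps^{12p})$. On the set $X=\{x:|D(x)|\ge\eps/2\}$ we therefore have
\begin{equation}\label{eq:X}
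\omega^M=O(\eps^{12p-1}).
\end{equation}
Choose $x_0$, depending on $n$, with $|D(x_0)|=\eps$. By~\eqref{eq:X}, after passing to a subsequence, $x_0$ tends to some $b\in B$ from one side. We assume that $b<1$ and $x_0\ge b$; the other case is symmetric.

Near $b$, write $F(x)=\Phi_+((x-b)^{1/p})$ for $x\ge b$ and $F(x)=\Phi_-((b-x)^{1/p})$ for $x\le b$, where $\Phi_\pm$ are convergent power series. If $b=0$, let $\Phi_-$ be the constant $F(b)$. Define
\[
H_0(x,y)=\prod_{s^p=x-b}\big(y-\Phi_+(s)\big)\prod_{s^p=b-x}\big(y-\Phi_-(s)\big).
\]
This is a monic polynomial of degree $2p$ in $y$. Its coefficients are real-analytic near $b$, and $H_0(x,F(x))=0$ there. Replace each coefficient by its Taylor polynomial of degree $2M$ at $b$, and multiply the result by $\prod_{b'\in B\setminus\{b\}}(x-b')^{2M}$. We obtain a polynomial $H(x,y)$ with $H(x,F)=O(\omega^M)$ on $[0,1]$.

Put $\phi=H(x,G)-H(x,F)$, so that $\phi=O(|D|)$. By~\eqref{eq:negligible},
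\[
\int_0^1\phi^2=\int_0^1\big(H(x,G)^2-H(x,F)^2\big)-2\int_0^1H(x,F)\,\phi=O(\eps^{12p}).
\]
Hence $\phi=O(\eps^{4p})$ by~\eqref{eq:interpolate}. Fix a small $\eta>0$. Together with~\eqref{eq:X}, this gives $H_0(x,G(x))=O(\eps^{4p})$ on $X\cap[b,b+\eta]$. At each point of this set, $G(x)$ is thus within $O(\eps^2)$ of one of the $2p$ complex roots of $H_0(x,\cdot)$.

For $x\ge b$ these roots are power series in $(x-b)^{1/p}$ with constant term $F(b)$. Let $d_1(x),\dots,d_{2p}(x)$ be their distances from $F(x)$. Each $d_i^2$ is a non-negative power series in $(x-b)^{1/p}$ that vanishes at $b$. So each $d_i$ is non-decreasing on $[b,b+\eta]$ if $\eta$ is small. We have shown that for each $x\in X\cap[b,b+\eta]$ there is an $i$ with
\begin{equation}\label{eq:branch}
|D(x)|=d_i(x)+O(\eps^2).
\end{equation}

For large $n$ we have $b+\eta\notin X$, by~\eqref{eq:X}. By continuity there are points $x_0<x_1<\dots<x_{2p}<b+\eta$ with $|D(x_l)|=\eps(1-\frac{l}{4p})$. They all lie in $X$, and two of them, say $x_l<x_{l'}$, satisfy~\eqref{eq:branch} with the same $i$. Then $d_i(x_l)-d_i(x_{l'})\ge\eps/(4p)-O(\eps^2)>0$. This contradicts the monotonicity of $d_i$.
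\end{proof}

\section{No finitely forcible optimum}\label{sec:optimum}

We now prove Theorem~\ref{thm:optimum}. We first show that short words cannot detect the sign of $a_N$. We then cut out the family of all $f_{\ba}$ by finitely many density constraints.

\subsection{Changing signs}
The following lemma is a smooth version of Uhrig's cancellation, and the proof is that of Yang and Liu~\cite{YL}.

\begin{lemma}\label{lem:flip}
If $|a_N|=|a'_N|$ for all $N$, and $a_N=a'_N$ for $N\le k$, then $f_{\ba}\equiv_kf_{\ba'}$.
\end{lemma}
\begin{proof}
Densities are continuous in $L^1$, so it suffices to change the sign of a single $a_N$ with $N>k$. By Fact~\ref{fact:chen}(ii) we need only consider iterated integrals over the interval carrying $h_N$. On this interval $f^0$ and $f^1$ are $(1\mp a_Nh_N)/2$. It is therefore enough to show that an iterated integral of the forms $\diff x$ and $h_N\diff x$ over the interval vanishes whenever it has length $\ell<N$ and contains $h_N\diff x$ an odd number of times.

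In the variable $\vartheta$ the two forms are constant multiples of $\sin\vartheta\diff\vartheta$ and $\sin N\vartheta\sin\vartheta\diff\vartheta$. Let $V(\vartheta)$ be an iterated integral over $[0,\vartheta]$, of length $\ell<N$, in which the second form occurs $s$ times. We claim that $V$ is a trigonometric polynomial, that $V(-\vartheta)=(-1)^sV(\vartheta)$, and that its frequencies have the form $jN+i$ with $j\equiv s\pmod2$ and $|i|\le\ell$.

This is clear for $\ell=0$. For $\ell\ge1$, by induction $V'$ has frequencies of the stated form and the opposite parity. Its constant term is zero: for even $s$ because $V'$ is odd, and for odd $s$ because $jN+i\ne0$. So $V$ is a trigonometric polynomial of the stated parity. Integration can add only the frequency $0$, and only when $s$ is even. This proves the claim. An odd trigonometric polynomial vanishes at $\pi$, and the lemma follows.
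\end{proof}

\subsection{Forcing the family}
Let $m=13$, so that $1/c_N=N^2-m^2$. Given $f\in\cW$, put $h=2f-1$ and let $Y$ be the $m$-fold integral of $h$ from $0$. Then $Y\in C^{12}$. Each of $Y,Y',\dots,Y^{(12)}$ vanishes at $0$ and has the form $P^f$ for a fixed $P\in\cA$. For $c\in\CC$ define
\[
p_c(x)=c^4-(x-c)^2,\qquad L_cy=c\,p_c\,y''+(2m-1)\,c\,(x-c)\,y'+y .
\]
As a polynomial in $c$, this has degree at most five, and the coefficient of $c^5$ is $y''$. Accordingly we put $L_\infty y=y''$. For $c\ne0,\infty$, the $j$-th derivative of $c^{-1}L_cy$ is
\begin{equation}\label{eq:derived}
p_c\,y^{(j+2)}+(2m-1-2j)(x-c)\,y^{(j+1)}+\big(\tfrac1c+j(2m-j)\big)y^{(j)} .
\end{equation}
For real $c$, $j=m$ and $x=c-c^2\cos\vartheta$, this equals
\begin{equation}\label{eq:chebyshev}
\Big(\frac{\diff^2}{\diff\vartheta^2}+\frac1c+m^2\Big)y^{(m)} .
\end{equation}

Call $c\in\CC\cup\{\infty\}$ \emph{valid at $x$} if $(L_cY)^{(j)}(x)=0$ for $0\le j\le10$. Call $f$ \emph{admissible} if $Y^{(j)}(1)=0$ for all $j<m$, and if at each $x\in[0,1]$ some $c$ is valid. Let
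\[
\Omega=\{x\in[0,1]:(Y''(x),Y'''(x))\ne(0,0)\}.
\]
For admissible $f$ this is an open subset of $(0,1)$.

\begin{lemma}\label{lem:constant}
If $f$ is admissible, then on each component of $\Omega$ we have $L_cY=0$ for a real constant $c\ne0$.
\end{lemma}
\begin{proof}
Let $x_0\in\Omega$. Neither $0$ nor $\infty$ is valid at $x_0$. Suppose that distinct numbers $c$ and $\tilde c$ are both valid there. Let $y$ be the Taylor polynomial of $Y$ at $x_0$ of degree $12$, and put $s=x-x_0$. Then $L_cy$ and $L_{\tilde c}y$ are $O(s^{11})$. Eliminating $y''$ gives $Uy+Vy'=O(s^{11})$, where
\[
U=c\,p_c-\tilde c\,p_{\tilde c},\qquad V=(2m-1)\,c\tilde c\,\big((x-\tilde c)p_c-(x-c)p_{\tilde c}\big).
\]
Note that $\deg U=2$ and $\deg V\le2$. Differentiating, we find $V^2y''=(U^2+UV'-U'V)y+O(s^{10})$. Substituting into $V^2L_cy$ gives $\Theta y=O(s^{10})$, where
\[
\Theta=c\,p_c\,(U^2+UV'-U'V)-(2m-1)\,c\,(x-c)\,UV+V^2 .
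\]
The term $c\,p_cU^2$ has degree six, and all other terms have smaller degree. So $\Theta$ vanishes to order at most six at $x_0$. Since $y$ vanishes to order at most three, this is a contradiction.

Hence exactly one value $c(x)$ is valid at each $x\in\Omega$. It is real, because its conjugate is valid too. It is continuous, because the valid pairs $(x,c)$ form a closed set and $\CC\cup\{\infty\}$ is compact.

Choose $j\in\{0,1\}$ with $Y^{(j+2)}(x_0)\ne0$. Then $\chi(c)=(L_cY)^{(j)}(x_0)$ is a polynomial of degree five that vanishes at $c(x_0)$. For $x$ near $x_0$, Taylor's formula at $x$ and the validity of $c(x)$ give $\chi(c(x))=O(|x-x_0|^9)$. Therefore $|c(x)-c(x_0)|=O(|x-x_0|^{9/5})$. So $c(x)$ has derivative zero throughout $\Omega$.
\end{proof}

\begin{proposition}\label{prop:admissible}
The admissible word limits are exactly the functions $f_{\ba}$ with $a_N\in[-1,1]$ for all $N$.
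\end{proposition}
\begin{proof}
Let $f$ be admissible, let $(\alpha,\beta)$ be a component of $\Omega$, and let $c$ be given by Lemma~\ref{lem:constant}. The case $j=2$ of~\eqref{eq:derived} is a second order linear equation for $Y''$. Both $Y''$ and $Y'''$ vanish at $\alpha$ and at $\beta$, but they have no common zero in between. By uniqueness for initial value problems, $p_c$ must vanish at both points. Thus $\alpha=c-c^2$ and $\beta=c+c^2$, and in particular $c>0$.

Since $p_c$ has no zero in $(\alpha,\beta)$, the function $Y$ is analytic there, and~\eqref{eq:derived} vanishes for $y=Y$ and all $j$. For $j\le m-2$ the derivative $Y^{(j+2)}$ is bounded. Letting $x$ tend to $\alpha$ or $\beta$, we get a linear relation between $Y^{(j)}$ and $Y^{(j+1)}$ at that point, and both its coefficients are non-zero. As $Y''$ vanishes at $\alpha$ and $\beta$, so does $Y^{(j)}$ for every $j<m$. In particular $h=Y^{(m)}$ is not identically zero on $(\alpha,\beta)$.

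By~\eqref{eq:chebyshev}, $h$ is a combination of $\sin\nu\vartheta$ and $\cos\nu\vartheta$, where $\nu=(1/c+m^2)^{1/2}>m$. The case $j=m-1$ of~\eqref{eq:derived} reads
\[
c^2\sin\vartheta\,\frac{\diff h}{\diff\vartheta}-c^2\cos\vartheta\;h+(\nu^2-1)\,Y^{(m-1)}=0 .
\]
So $h$ vanishes at $\vartheta=0$ and $\vartheta=\pi$. Hence $\nu$ is an integer $N\ge14$, we have $c=c_N$, and $h=a_Nh_N$ on $(\alpha,\beta)$ for some $|a_N|\le1$. Outside $\Omega$ we have $Y''=0$, and so $h=0$ almost everywhere there. Thus $f=f_{\ba}$ for some $\ba$.

Conversely, let $Y_N$ be the $m$-fold integral of $h_N$, and let $[\alpha,\beta]$ be the interval carrying $h_N$. In the variable $\vartheta$ one sees that $h_N$ is orthogonal to all polynomials of degree at most $N-2$. As $N-2\ge m-1$, the function $Y_N$ vanishes outside $[\alpha,\beta]$. By~\eqref{eq:chebyshev}, $L_{c_N}Y_N$ is a polynomial of degree less than $m$ on $(\alpha,\beta)$. Since $h_N=O((x-\alpha)^{1/2})$, this polynomial is $O((x-\alpha)^{m-1/2})$, so it is zero.

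For $f=f_{\ba}$ we have $Y=\sum a_NY_N$. So $c_N$ is valid on the interval carrying $h_N$. At all other points, including $1$, the derivatives $Y^{(j)}$ with $j<m$ vanish. Hence $f_{\ba}$ is admissible.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:optimum})]
Some $c$ is valid at $x$ precisely when eleven binary forms of degree five have a common zero on the complex projective line. The coefficients of these forms are polynomials in $x,Y(x),\dots,Y^{(12)}(x)$. By the main theorem of elimination theory, this condition is equivalent to the vanishing of finitely many polynomials in these fourteen quantities. Let $R\ge0$ be the sum of their squared absolute values, which is a real polynomial.

Next put $\mathcal E(f)=\int_0^1(2F(x)-x)^2\diff x$. The primitives $\int_0^xh_N$ have disjoint supports. So $\mathcal E(f_{\ba})=\sum a_N^2\gamma_N$ for some constants $\gamma_N>0$ with finite sum $\gamma$. Consider
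\[
\Psi(f)=\int_0^1R\big(x,Y,\dots,Y^{(12)}\big)\diff x+\sum_{j<m}Y^{(j)}(1)^2+\big(\mathcal E(f)-\gamma\big)^2 .
\]
By Section~\ref{sec:algebra}, $\Psi$ is a linear combination of the densities of the words of some length $\ell$. It is non-negative. By Proposition~\ref{prop:admissible}, it vanishes exactly at those $f_{\ba}$ with $\mathcal E(f_{\ba})=\gamma$, that is, with $|a_N|=1$ for all $N$. The remaining assertions follow from Lemma~\ref{lem:flip}.
\end{proof}

\begin{remark}\label{rem:sharp}
The function $f_{\ba}$ is finitely forcible if and only if $\ba$ has finite support. If the support is infinite, apply Lemma~\ref{lem:flip}. If it is finite, then $f_{\ba}$ is piecewise analytic with algebraic pieces, and Corollary~\ref{cor:examples} applies. On the other hand, $R(x,Y,\dots,Y^{(12)})$ vanishes for every $f_{\ba}$ but not for every word limit, so all the $f_{\ba}$ are dependent. Theorem~\ref{thm:main} therefore fails as soon as the breakpoints are allowed a single accumulation point.
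\end{remark}

\section{Concluding remarks}\label{sec:final}

We have not characterized finite forcibility for arbitrary measurable functions. Dependence is necessary, but by Remark~\ref{rem:sharp} it is not sufficient. Piecewise analyticity is not necessary either. Fuller's problem~\cite{ZB} can be written in terms of subsequence densities, and its unique solution has infinitely many jumps. By Theorem~\ref{thm:structure}, a dependent limit is locally finitely forcible outside a closed nowhere dense set. What remains to be understood is the behavior near that set.

The proof of Theorem~\ref{thm:main} gives no explicit values of $k$ and $\theta$. It would be interesting to know whether they can be bounded in terms of the degree of a relation and the singularities of $f$. Finally, our argument uses that the alphabet has two letters, so that a single relation determines $f$ locally. We do not know the correct form of Theorem~\ref{thm:main} for larger alphabets.

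\end{document}
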